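# Absence of conserved quantities with short exponential tails in the Heisenberg model with further-neighbor interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Heisenberg chain with next-nearest-neighbor interaction is known to have no nontrivial conserved quantity built from strictly local terms. We prove that it also has none with exponentially decaying tails, provided the decay rate exceeds a finite constant determined by the Hamiltonian. The result holds for Heisenberg and XXZ chains of any spin and any finite range whose transverse exchange is nonzero at the longest distance and at some shorter one. The Majumdar–Ghosh model is a special case. For connected isotropic chains in zero field, the conserved quantity need not be translation invariant. The proof combines a weighted commutator inequality, uniform in the number of magnons, with an analysis of two-magnon scattering.

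## 1 Introduction

Integrable spin chains have two kinds of extensive conserved quantities. Local ones are sums of terms of bounded length. Quasi-local ones contain terms of every length, with exponentially decreasing weights. The second kind is essential for the transport and relaxation of the XXZ chain [1, 2]. It has also been suggested that such quantities might survive in some non-integrable chains [3].

Rigorous work on non-integrability has mostly concerned the first kind. Shiraishi excluded local conserved quantities in the XYZ chain with a field [4], and then in the $S=1/2$ XYZ chain with next-nearest-neighbor interaction [5]. Later work classified symmetric $S=1/2$ chains with nearest-neighbor [6] and next-nearest-neighbor [7] couplings, as well as isotropic nearest-neighbor chains of any spin [8]. Hokkyo gave a general test for finite-range models [9]. De Roeck, Hannani and Mehta showed that the absence of local conserved quantities is typical in analytic families [10].

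These arguments rely on a maximal length for the terms of the conserved quantity, which a quasi-local quantity does not have. Shiraishi and Tasaki obtained a no-go statement for quasi-local quantities in the higher-dimensional XX model, which they describe as preliminary [11, Appendix A.1]. The extension to quasi-local quantities is listed as an open question in [10]. To our knowledge, exponential tails have not been excluded for any of the chains in [5, 7].

In this paper we exclude all tails that decay faster than a fixed exponential, for Heisenberg and XXZ chains of arbitrary spin and finite range. This strengthens the conclusion of [5] for the next-nearest-neighbor Heisenberg chain at all nonzero values of its two couplings, including the Majumdar–Ghosh point [12]. The method needs conservation of magnetization, so fully anisotropic XYZ couplings are not covered. It also does not reach arbitrarily slow exponential decay.

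The proof adapts two classical ideas. The first is to limit the decay of eigenfunctions by positive commutators with exponential weights, as in Carleman estimates and the work of Froese and Herbst [13]; see [14] for a lattice version. The second is that scattering restricts conservation laws, as in the arguments of Coleman and Mandula [15] and Parke [16]. Our main new estimate is a commutator bound whose constants do not depend on the number of particles.

Section 2 states the theorems and splits a conserved quantity into blocks between magnon sectors. Section 3 shows that a few low blocks determine all the others. Section 4 computes these blocks and completes the proof. Section 5 discusses the remaining cases, and the Appendix treats quantities without shift invariance.

## 2 Problem and general strategy

### 2.1 Claim

We place a spin $S\in\{1/2,1,3/2,\dots\}$ on each site of $\mathbb Z$ and consider

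$$
H=\sum_x\sum_{r=1}^R\Big[J_r\big(S^X_xS^X_{x+r}+S^Y_xS^Y_{x+r}\big)+J^Z_rS^Z_xS^Z_{x+r}\Big]-h\sum_xS^Z_x \tag{1}
$$

with real couplings. Our standing assumption is

$$
J_R\neq0,\qquad J_r\neq0\ \text{ for some } r<R. \tag{2}
$$

The couplings $J^Z_r$ and the field $h$ are arbitrary. We call $H$ *isotropic* if $h=0$ and $J^Z_r=J_r$ for all $r$. We write $S^a_{\rm tot}=\sum_xS^a_x$.

**Definition 1.** Let $\kappa>0$. A *$\kappa$-quasi-local quantity* is a formal sum $Q=\sum_IQ_I$ over finite intervals $I\subset\mathbb Z$, where $Q_I$ acts on $I$ and

$$
\|Q_I\|\le Ce^{-\kappa|I|}
$$

for some constant $C$.

For every local operator $O$, the sum $\delta_Q(O)=\sum_I[Q_I,O]$ converges in norm. We identify two quantities when their maps $\delta_Q$ agree. This disregards additive constants and regroupings of terms. Shift invariance is understood with this identification. We do not require $Q$ to be Hermitian.

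**Definition 2.** A $\kappa$-quasi-local quantity $Q$ is *conserved* if the term-by-term commutator $[Q,H]$, which is again $\kappa$-quasi-local, is zero.

**Theorem 1.** *Assume (2). There is a finite $\kappa_0$, depending only on $S$ and the couplings, with the following property. Let $Q$ be a shift-invariant $\kappa_0$-quasi-local conserved quantity.*

- *If $H$ is not isotropic, $Q$ is a linear combination of $H$ and $S^Z_{\rm tot}$.*
- *If $H$ is isotropic, $Q$ is a linear combination of $H$, $S^X_{\rm tot}$, $S^Y_{\rm tot}$ and $S^Z_{\rm tot}$.*

**Theorem 2.** *Assume in addition that $\gcd\{r:J_r\ne0\}=1$. The conclusion of Theorem 1 holds without shift invariance, with the same $\kappa_0$, if either (i) $Q$ commutes with $S^Z_{\rm tot}$, or (ii) $H$ is isotropic.*

No bound on the constant $C$ in Definition 1 is assumed. In particular, the theorems cover every quantity whose tails decay faster than exponentially. Theorem 2 also excludes a nonconstant conserved operator localized at rate $\kappa_0$ around a single point. Measuring tails by the Hilbert–Schmidt norm or by operator-string coefficients only shifts $\kappa_0$ by a constant.

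Local statements on a ring of $L$ sites follow as well. If a conserved quantity consists of strings of length at most $k\le L/2-R$, the strings in its commutator with $H$ have length at most $L/2$. Its periodic extension to $\mathbb Z$ is therefore conserved.

### 2.2 Proof idea

We take the fully polarized state as the vacuum. Let $Q_{m,n}$ be the block of $Q$ that maps $n$ magnons to $m$ magnons. The proof has two steps.

**a.** If the blocks with $m+n\le2$ vanish, then $Q=0$. A lowest nonzero block would intertwine two magnon Hamiltonians and decay rapidly as the magnons separate. We show that this is impossible above a decay rate independent of $m$ and $n$.

**b.** The blocks with $m+n\le2$ are those of a combination of $H$ and the total spin. Two colliding magnons can emerge with a different pair of complex momenta. The one-magnon eigenvalue of $Q$ must be additively conserved in this process, and this determines it.

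As in [5], step a exploits the longest-range interaction acting at an end. Here it acts on the outermost magnon, and an exponential weight takes the place of the maximal length.

### 2.3 Symbols and terms (1)

Put $n_x=S-S^Z_x$ and $b_x^\dagger=S^-_x/\sqrt{2S}$. On the states $|k\rangle$ with $n_x=k\in\{0,\dots,2S\}$,

$$
b|k\rangle=\sqrt{k\Big(1-\frac{k-1}{2S}\Big)}\,|k-1\rangle,\qquad [b,b^\dagger]=1-\frac nS .
$$

Up to a constant,

$$
H=\sum_x\sum_{0<|s|\le R}t_s\,b^\dagger_xb_{x+s}+\sum_x\sum_{r=1}^RJ^Z_r\,n_xn_{x+r}+\mu\sum_xn_x, \tag{3}
$$

where $t_{\pm r}=SJ_r$ and $\mu=h-2S\sum_rJ^Z_r$. We set $t_s=0$ for all other $s$.

Let $\Omega$ be the vacuum. The plane wave $|z\rangle=\sum_xz^xb_x^\dagger\Omega$ has energy $\varepsilon(z)+\mu$, where

$$
\varepsilon(z)=\sum_st_sz^s .
$$

An $m$-magnon *configuration* is a list $\xi=(x_1\le\dots\le x_m)$ in which no site occurs more than $2S$ times. Configurations form an orthonormal basis. In this basis the $m$-magnon Hamiltonian $H_m$ is a real symmetric matrix with finitely many entries in each row.

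The *kernel* of a quasi-local quantity is

$$
Q(\xi,\eta)=\sum_Ik_I(\xi,\eta),\qquad k_I(\xi,\eta)=\langle\xi|Q_I|\eta\rangle-\langle\Omega|Q_I|\Omega\rangle\,\delta_{\xi\eta}.
$$

Only intervals containing a site occupied in $\xi$ or $\eta$ contribute, so the sum converges absolutely. The block $Q_{m,n}$ is the restriction to $m$-magnon $\xi$ and $n$-magnon $\eta$. By definition, $Q_{0,0}=0$.

**Lemma 1.** *A quasi-local quantity is zero if and only if its kernel is zero. If $Q$ is conserved, then*

$$
H_mQ_{m,n}=Q_{m,n}H_n . \tag{4}
$$

*Proof.* The matrix of $\delta_Q(O)$ is the commutator of the kernel with the matrix of $O$. The representation of the spin algebra on configurations is faithful, so a zero kernel gives $\delta_Q=0$.

Conversely, suppose $\delta_Q=0$. Commutation with every $n_x$ makes the kernel diagonal. Commutation with every $b_x^\dagger$ makes the diagonal constant, and the constant is $Q_{0,0}=0$.

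Finally, each term of (3) and its adjoint annihilate $\Omega$, and only finitely many terms act nontrivially on a given configuration. Hence the kernel of $[Q,H]$ is the matrix commutator of the two kernels. ∎

Let $D(\xi,\eta)$ be the diameter of the set of sites occupied in $\xi$ or $\eta$. The next lemma does not require conservation.

**Lemma 2.** *Let $Q$ be $\kappa$-quasi-local and $m+n\ge1$. If $Q_{m-j,n-j}=0$ for all $1\le j\le\min(m,n)$, then the entries of $Q_{m,n}$ satisfy*

$$
|Q(\xi,\eta)|\le C'e^{-\kappa D(\xi,\eta)}. \tag{5}
$$

*Proof.* Let $x$ and $y$ be the leftmost and rightmost occupied sites. If $x=y$, use the bound $2\sum_{I\ni x}\|Q_I\|$. Otherwise define

$$
(\partial_xk)(\xi,\eta)=k(\xi,\eta)-\mathbf 1[n_x(\xi)=n_x(\eta)]\,k(\xi^x,\eta^x),
$$

where $\xi^x$ is $\xi$ with site $x$ emptied. The operations $\partial_x$ and $\partial_y$ commute, and $\partial_xk_I=0$ when $x\notin I$.

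The extra terms in $(\partial_x\partial_yQ)(\xi,\eta)$ belong to lower blocks, which vanish by assumption. Therefore

$$
|Q(\xi,\eta)|=|(\partial_x\partial_yQ)(\xi,\eta)|\le8\sum_{I\supseteq[x,y]}\|Q_I\|\le C'e^{-\kappa(y-x)} .\qquad ∎
$$

## 3 Blocks with $m+n\ge3$

This section uses only $J_R\ne0$.

### 3.1 A weighted commutator inequality

For $m\ge2$, define the end gaps $g_+=x_m-x_{m-1}$ and $g_-=x_2-x_1$. We use three choices of functions $\ell$ and $G$ on configurations.

| Weight | $\ell$ | $G$ | Sectors |
|---|---|---|---|
| right | $x_m$ | $2^{-g_+}$ | $m\ge2$ |
| left | $-x_1$ | $2^{-g_-}$ | $m\ge2$ |
| two-sided | $x_m-x_1$ | $2^{-g_+}+2^{-g_-}$ | $m\ge3$ |

For $m=1$ we use the right and left weights with $G=0$. Given $\rho\ge0$, put

$$
F=\rho\ell+\gamma G,\qquad \gamma=2\log(4S),\qquad T=e^FH_me^{-F}.
$$

One hop moves each ordered position $x_i$ by at most $R$, all in the same direction. It therefore changes $\ell$ and $g_\pm$ by at most $R$, and $T$ is bounded in each sector.

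**Lemma 3.** *There are $\kappa_1,c>0$, independent of $m$, such that for $\rho=\kappa_1$ and each of the three weights,*

$$
T^\dagger T-TT^\dagger\ge cG. \tag{6}
$$

*Proof.* For $m=1$, $T$ is a convolution operator, so both sides vanish. By reflection, it remains to treat the right and two-sided weights. We drop the constant $\mu m$ from $H_m$.

The commutator $\Gamma_\rho=T^\dagger T-TT^\dagger$ has entries

$$
\Gamma_\rho(\xi'',\xi)=\sum_{\xi'}H_m(\xi'',\xi')H_m(\xi',\xi)\;2\sinh\big(2F(\xi')-F(\xi)-F(\xi'')\big). \tag{7}
$$

Thus $\Gamma_\rho=\sum_{j=-2R}^{2R}e^{j\rho}\,\Gamma^{(j)}$, with real symmetric matrices $\Gamma^{(j)}$ independent of $\rho$. We bound every coefficient by a multiple of $G$, and then show that the top one is positive. The letters $K,K'$ denote constants independent of $m$.

*Bound on all coefficients.* We claim that for $0\le\rho\le1$,

$$
\sum_{\xi''}|\Gamma_\rho(\xi'',\xi)|\le KG(\xi). \tag{8}
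$$

Expand (7) over ordered pairs of two-site terms of (3), counting the two directions of a hop separately. Each term maps a configuration to a bounded multiple of one configuration.

The function $F$ depends only on $x_{m-1},x_m$ and, in the two-sided case, $x_1,x_2$. Call these positions the *markers*. Call a term *remote* if both of its sites are more than $2R$ away from every marker of $\xi$. A remote term cannot change the markers of $\xi$, or those of a configuration obtained from $\xi$ by one term.

There are three kinds of pairs.

1. If both terms are remote, the argument of $\sinh$ is zero.
2. Suppose exactly one term is remote and the supports are disjoint. The two orders give the same final configuration and the same amplitude. Their arguments of $\sinh$ are $\pm(F(\xi'')-F(\xi))$, so they cancel.
3. Every other pair is supported within distance $4R$ of the markers. The number of these pairs and their contributions are bounded independently of $m$.

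This proves (8) if a gap occurring in $G$ is at most $4R$, since then $G(\xi)\ge2^{-4R}$.

Now suppose that every gap occurring in $G$ exceeds $4R$, and temporarily set $\gamma=0$. During two steps, each weighted end magnon moves freely and does not interact with the others. On the configurations involved, $T$ is the sum of convolution operators for these end magnons and a Hermitian operator for the remaining magnons. These operators are normal and act on different variables. Hence the column of $\Gamma_\rho$ at $\xi$ vanishes.

Restoring $\gamma$ does not affect the cancellations of the first two kinds. In a pair of the third kind, it changes the argument of $\sinh$ by at most $4^{R+1}\gamma\,G(\xi)$. This proves (8).

Evaluate (8) at $4R+1$ distinct values of $\rho\in[0,1]$ and invert the Vandermonde matrix. Each $\Gamma^{(j)}$ then satisfies (8) with a constant $K'$. Symmetry and the inequality $2|\phi(\xi)\phi(\xi'')|\le|\phi(\xi)|^2+|\phi(\xi'')|^2$ give

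$$
-K'G\le\Gamma^{(j)}\le K'G. \tag{9}
$$

*The top coefficient.* We have $\Gamma^{(2R)}=[A^\dagger,A]$, where $A$ is the coefficient of $e^{R\rho}$ in $T$. For the right weight, $A=A_+$, which moves the rightmost magnon $R$ sites to the right. For the two-sided weight, $A=A_++A_-$, where $A_-$ is the mirror image of $A_+$.

Put $\gamma'=(1-2^{-R})\gamma$ and $p=e^{-2\gamma'}$. The move $A_+$ is injective on configurations and increases $g_+$ by $R$. For $m\ge3$ it leaves $g_-$ unchanged. Its squared amplitude is

$$
t_R^2\;k\Big(1-\frac{k-1}{2S}\Big)\exp\big(-2\gamma'2^{-g_+}\big),
$$

where $k$ is the occupation of site $x_m$. The factor involving $k$ equals $1$ when $g_+>0$, and always lies in $[1,2S]$.

It follows that $[A_+^\dagger,A_+]=t_R^2\Delta_+$ is diagonal, with

$$
\Delta_+\ \ge\
\begin{cases}
p, & g_+<R,\\[2pt]
\exp(-2\gamma'2^{-R})-2Sp, & g_+=R,\\[2pt]
\exp(-2\gamma'2^{-g_+})-\exp(-2\gamma'2^{R-g_+}), & g_+>R.
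\end{cases}
$$

Our choice of $\gamma$ gives $\exp(-2\gamma'2^{-R})\ge4Sp$. By the mean value theorem, the third expression is at least $2\gamma'(2^R-1)p\,2^{-g_+}\ge p\,2^{-g_+}$. Hence

$$
\Delta_+\ge p\,2^{-g_+}\ \text{ always},\qquad \Delta_+\ge p\ \text{ if } g_+\le R. \tag{10}
$$

The mirror quantity $\Delta_-$ satisfies the same bounds with $g_-$.

In the two-sided case we must also consider $[A_-^\dagger,A_+]$ and its adjoint. Since $m\ge3$, the two moves change different gaps. One move affects the amplitude of the other only if

$$
x_1+R=x_2=\dots=x_m .
$$

The cross terms therefore connect only the disjoint pairs of configurations

$$
(x-R,x,\dots,x)\quad\text{and}\quad(x,\dots,x,x+R).
$$

The connecting entry is $t_R^2p$ times a diagonal entry of $[b^\dagger,b]$, so its modulus is at most $t_R^2p$. By (10), the diagonal entries at both configurations are at least $2t_R^2p$. Since $G\le2$, in all cases

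$$
\Gamma^{(2R)}\ge\tfrac12t_R^2p\,G .
$$

Combining this with (9), we obtain

$$
\Gamma_\rho\ge e^{2R\rho}\big(\tfrac12t_R^2p-4RK'e^{-\rho}\big)G .
$$

Any sufficiently large $\rho=\kappa_1$ gives (6). ∎

### 3.2 Vanishing of the higher blocks

**Lemma 4.** *Let $Q$ be a $\kappa$-quasi-local conserved quantity with $\kappa>\kappa_1$. If $Q_{m,n}=0$ whenever $m+n\le2$, then $Q=0$. Shift invariance is not required.*

*Proof.* Suppose otherwise, and take a nonzero block with $m+n$ minimal. Replacing $Q$ by $Q^\dagger$ if necessary, assume $m\ge n$. The block satisfies (4) and (5). Set $\rho=\kappa_1$.

If $n\ge1$, then $m\ge2$. Use the right weight $F_+$ on $\xi$ and the left weight $F_-$ on $\eta$, with corresponding operators $T_\pm$. Put

$$
\Phi(\xi,\eta)=e^{F_+(\xi)+F_-(\eta)}Q(\xi,\eta),\qquad \mathcal T=T_+\otimes1-1\otimes T_- .
$$

The commutator $[\mathcal T^\dagger,\mathcal T]$ is the sum of the commutators for the two factors.

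If $n=0$, then $m\ge3$. Use the two-sided weight, and put $\Phi=e^FQ_{m,0}$ and $\mathcal T=T$.

In both cases $\mathcal T\Phi=0$ entrywise, and $|\Phi|\le Ce^{-(\kappa-\kappa_1)D}$. Lemma 3 gives, for every square-summable $\phi$,

$$
\|\mathcal T\phi\|^2\ge\langle\phi,[\mathcal T^\dagger,\mathcal T]\phi\rangle\ge c\,\|2^{-g_+(\xi)/2}\phi\|^2. \tag{11}
$$

Let $\chi_\nu=e^{-\nu|x_m|}$ with $0<\nu\le1$. For fixed $x_m$, the number of entries with a given $D$ grows polynomially in $D$. Hence $\|\chi_\nu\Phi\|^2=O(\nu^{-1})$.

One hop changes $\chi_\nu$ by a relative amount $O(\nu)$. For fixed $m$ and $n$, the matrix $\mathcal T$ has boundedly many bounded entries in each row and column. Therefore

$$
\|\mathcal T\chi_\nu\Phi\|^2=\|[\mathcal T,\chi_\nu]\Phi\|^2=O(\nu^2)\,\|\chi_\nu\Phi\|^2=O(\nu).
$$

The constants here may depend on $m$ and $n$, which are fixed. Apply (11) to $\chi_\nu\Phi$ and let $\nu\to0$. Since $\chi_\nu\to1$ pointwise, we get $\Phi=0$, a contradiction. ∎

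## 4 Blocks with $m+n\le2$

Throughout this section, $Q$ is a shift-invariant $\kappa$-quasi-local conserved quantity, and (2) holds.

### 4.1 Symbols and terms (2)

Following Dyson [17], we write a two-magnon vector as $\frac12\sum_{x,y}\psi(x,y)b^\dagger_xb^\dagger_y\Omega$ with symmetric $\psi$. It need not be normalizable. Put

$$
\theta_r=1-\frac{\delta_{r,0}}{2S},\qquad (\theta\psi)(x,y)=\theta_{x-y}\,\psi(x,y).
$$

A quantity $\sum_{x,s}q_sb_x^\dagger b_{x+s}$ then acts by

$$
\psi(x,y)\ \mapsto\ \sum_sq_s\big[(\theta\psi)(x+s,y)+(\theta\psi)(x,y+s)\big]. \tag{12}
$$

A vector with *shift multiplier* $\zeta$ has the form $\psi(x,y)=\zeta^yf(x-y)$, where symmetry requires $f(-r)=\zeta^{-r}f(r)$. It has energy $E+2\mu$ when

$$
\sum_st_s(1+\zeta^s)\,\theta_{r-s}f(r-s)+J^Z_rf(r)=Ef(r)\qquad(r\ge0). \tag{13}
$$

Here $J^Z_r=0$ for $r=0$ and for $r>R$.

For $S=1/2$, the value $f(0)$ enters neither the vector nor the equations with $r\ge1$. In that case we use the equation at $r=0$ only when $E\ne0$, as the definition of $f(0)$.

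For $r>R$, equation (13) is a recurrence with constant coefficients, involving only $f(1),f(2),\dots$. We call it the *free recurrence*. If $1+\zeta^R\ne0$, it has order $2R$, and its characteristic equation is

$$
\varepsilon(w)+\varepsilon(\zeta/w)=E. \tag{14}
$$

Let $\tilde f$ be the solution of the free recurrence on $\mathbb Z$ that equals $f$ on $r\ge1$. Put $d(r)=\theta_rf(r)-\tilde f(r)$. The remaining equations in (13) become

$$
\sum_{s=r}^Rt_s(1+\zeta^s)\,d(r-s)+J^Z_r\tilde f(r)=0\qquad(1\le r\le R), \tag{15}
$$

$$
\sum_{s=1}^Rt_s(1+\zeta^s)\,d(-s)=E\big(f(0)-\tilde f(0)\big). \tag{16}
$$

We shall test $Q$ only on a compact set of pairs $(\zeta,E)$ with $\zeta\neq0$ and $1+\zeta^R\neq0$. This set is specified in Secs. 4.2 and 4.4 and does not depend on $Q$. Choose $\kappa_2>0$ so that, on this set, $\zeta$ and all roots of (14) have moduli in $[e^{-\kappa_2},e^{\kappa_2}]$. From now on assume

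$$
\kappa\ge4\kappa_2+2 .
$$

Call a function *negligible* if it is $O(e^{-\kappa'r})$ as $r\to+\infty$ for some $\kappa'>\kappa_2$. We use two facts.

**(N1)** A negligible solution of the free recurrence is zero. Indeed, it is a combination of polynomials times exponentials $w^r$ with $|w|\ge e^{-\kappa_2}$.

**(N2)** Let a shift-invariant block of type $(2,1)$ or $(2,2)$ satisfy (5). Apply it to $|\zeta\rangle$, or to a two-magnon vector with multiplier $\zeta$ and $f(r)=O(e^{\kappa_2|r|})$. The resulting function of $r$ is negligible.

To verify (N2), evaluate the output at $\xi=(0,r)$. An input configuration $\eta$ has amplitude $O(e^{2\kappa_2D})$, where $D=D(\xi,\eta)\ge r$. There are $O(D^2)$ configurations for each $D$. The output is therefore $O(e^{-(\kappa-2\kappa_2-1)r})$.

All sums below converge absolutely. Thus (4) implies that the blocks of $Q$ map the eigenvectors considered here to eigenvectors of the same energy.

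### 4.2 Blocks that change the magnon number

**Lemma 5.** *We have $Q_{2,0}=0$. If $H$ is not isotropic, then also $Q_{1,0}=0$.*

*Proof.* The block $Q_{2,0}$ is a two-magnon solution with $(\zeta,E)=(1,-2\mu)$. It is negligible by Lemma 2, so $f(r)=0$ for $r\ge1$ by (N1). Equation (13) at $r=R$ gives $\theta_0f(0)=0$. Hence the vector vanishes.

By shift invariance, $Q_{1,0}$ is the block of $q_*\sum_xb_x^\dagger$ for some constant $q_*$. Suppose $q_*\ne0$, and normalize it to $1$. Equation (4) gives $\mu=-\varepsilon(1)$.

Fix $z>0$ with $\varepsilon(z)+\varepsilon(1)\ne0$. The vector $Q_{2,1}|z\rangle$ solves (13) with

$$
(\zeta,E)=\big(z,\ \varepsilon(z)+\varepsilon(1)\big).
$$

Apply Lemma 2 to $Q-\sum_xb^\dagger_x$. By (N2), the wave function of $Q_{2,1}|z\rangle$ differs from $1+z^r$ by a negligible function. Since $1+z^r$ solves the free recurrence, (N1) gives $\tilde f(r)=1+z^r$.

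Symmetry now gives $d(r)=0$ for $r<0$. Equation (16) gives $f(0)=2$, so $d(0)=-1/S$. Equation (15) reduces to

$$
(1+z^r)\big(J^Z_r-t_r/S\big)=0 .
$$

Thus $J^Z_r=J_r$ for every $r$. The relation $\mu=-\varepsilon(1)$ then gives $h=0$. ∎

### 4.3 Scattering at large complex momentum

Put $\omega=e^{2\pi i/R}$, and let a dot denote $z\,d/dz$. Choose a closed disc $\mathcal D\subset\{1/2<|v|<2\}$ on which

$$
\sigma(v):=\frac1S\Big(1-\frac{J^Z_R}{J_Rv^R}\Big)\ne0,\qquad \dot\varepsilon(v/\omega)\ne\dot\varepsilon(v). \tag{17}
$$

The second condition can be met because $t_r\ne0$ for some $0<r<R$.

Take $v\in\mathcal D$ and large $u$, and set $\zeta=uv$ and $E=\varepsilon(u)+\varepsilon(v)$. After division by $t_Ru^R$, equation (14) reads

$$
(v/w)^R-1+O(1/u)=0 .
$$

The implicit function theorem gives $R$ roots

$$
v_j=\omega^{-j}v+O(1/u)\qquad(j=0,\dots,R-1),
$$

holomorphic in $(1/u,v)$, with $v_0=v$. The other $R$ roots are $u_j=\zeta/v_j$.

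For large $u$ these $2R$ roots are distinct, $E\ne0$, and $1+\zeta^R\ne0$. Every solution of (13) therefore has

$$
\tilde f(r)=\sum_{j=0}^{R-1}\big(a_ju_j^r+a'_jv_j^r\big). \tag{18}
$$

**Lemma 6.** *For all sufficiently large $|u|$, uniformly in $v\in\mathcal D$, each $a\in\mathbb C^R$ determines exactly one solution of (13). Its remaining amplitudes are $a'=Ma$, where every off-diagonal entry of $M=M(u,v)$ is nonzero.*

*Proof.* Put $\bar a=\sum_ja_j$ and $\bar a'=\sum_ja'_j$. Symmetry gives

$$
d(0)=\theta_0f(0)-\bar a-\bar a',\qquad d(-k)=\sum_j(a_j-a'_j)\big(v_j^{-k}-u_j^{-k}\big)\quad(k\ge1).
$$

Divide (15) and (16) by $t_R\zeta^R$ and let $u\to\infty$. The coefficients converge uniformly on $\mathcal D$. The equations with $1\le r<R$, with $r=0$, and with $r=R$ become, respectively,

$$
\sum_j(a_j-a'_j)\,\omega^{jk}=0\qquad(1\le k<R),
$$

$$
\bar a-\bar a'=f(0)-\bar a-\bar a',
$$

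$$
\theta_0f(0)-\bar a-\bar a'+\frac{J^Z_R}{t_Rv^R}\,\bar a=0 .
$$

The first line says that $a_j-a'_j$ is independent of $j$. The second gives $f(0)=2\bar a$, and the third gives $\bar a-\bar a'=\sigma(v)\bar a$. Thus the limiting system has the unique solution

$$
a'_j=a_j-\frac{\sigma(v)}R\sum_ia_i .
$$

The system of $R+1$ equations for $(a',f(0))$ is consequently invertible for large $u$. Every off-diagonal entry of $M$ tends to $-\sigma(v)/R$, which is nonzero by (17). ∎

Fix $u_*$ so large that, for $|u|\ge u_*$ and $v\in\mathcal D$, the preceding statements hold and also

$$
1/4<|v_j|<4,\qquad \dot\varepsilon(v_1)\ne\dot\varepsilon(v).
$$

### 4.4 The one-magnon block

Let $q_s$ be the entry of $Q_{1,1}$ from site $x+s$ to site $x$. By Lemma 2, $q(z)=\sum_sq_sz^s$ is holomorphic on $e^{-\kappa}<|z|<e^\kappa$.

**Lemma 7.** *There is a constant $\beta$ such that $q(z)=q_0+\beta\varepsilon(z)$.*

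*Proof.* We use the pairs $(\zeta,E)$ of Sec. 4.3 with $u_*\le|u|\le2u_*$ and $v\in\mathcal D$. Together with the two pairs in Lemma 5, they form the compact set used to define $\kappa_2$.

Put $Q'=\sum_{x,s}q_sb^\dagger_xb_{x+s}$. The one-magnon block of $Q-Q'$ vanishes. By Lemma 2 and (N2), its two-magnon block maps a solution (18) to a negligible function.

The action of $Q'$ is given by (12). At $x-y=r$, the terms with $|s|<r$ involve only the expression (18). The terms with $|s|\ge r$ sum to $O(e^{-(\kappa-3\kappa_2)r})$, whether computed with $\theta f$ or with $\tilde f$. Hence, up to a negligible function, $Q_{2,2}$ maps (18) to

$$
\sum_j\lambda_j\big(a_ju_j^r+a'_jv_j^r\big),\qquad \lambda_j=q(u_j)+q(v_j).
$$

The image solves (13) with the same $(\zeta,E)$, so the negligible error vanishes by (N1). Lemma 6 now shows that $M$ commutes with $\operatorname{diag}(\lambda_0,\dots,\lambda_{R-1})$. Since $M_{10}\ne0$, we have $\lambda_0=\lambda_1$.

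We have obtained three identities on an open set of $(u,v)$:

$$
uv=u_1v_1,\qquad \varepsilon(u)+\varepsilon(v)=\varepsilon(u_1)+\varepsilon(v_1),\qquad q(u)+q(v)=q(u_1)+q(v_1).
$$

At any point, differentiate them along a nonzero tangent vector for which $du_1=0$. The nonzero vector $(du/u,\,dv/v,\,-dv_1/v_1)$ lies in the kernel of

$$
\begin{pmatrix}1&1&1\\ \dot\varepsilon(u)&\dot\varepsilon(v)&\dot\varepsilon(v_1)\\ \dot q(u)&\dot q(v)&\dot q(v_1)\end{pmatrix}.
$$

The determinant vanishes, which gives

$$
\dot q(u)=\dot q(v)+\frac{\dot q(v_1)-\dot q(v)}{\dot\varepsilon(v_1)-\dot\varepsilon(v)}\,\big(\dot\varepsilon(u)-\dot\varepsilon(v)\big). \tag{19}
$$

Fix $v$ in the interior of $\mathcal D$. The right side evaluates $q$ only in $1/4<|z|<4$. It is therefore holomorphic for all $|u|>u_*$, with a pole of order at most $R$ at infinity. Comparing Laurent coefficients gives $q_s=0$ for $s>R$, and

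$$
\beta:=\frac{q_R}{t_R}=\frac{\dot q(v/\omega)-\dot q(v)}{\dot\varepsilon(v/\omega)-\dot\varepsilon(v)} .
$$

This holds on an open set of $v$. Hence $\dot q-\beta\dot\varepsilon$ is invariant under $v\mapsto v/\omega$, so $q_s=\beta t_s$ whenever $R\nmid s$. Together with the results for $s\ge R$, this gives $q_s=\beta t_s$ for all $s>0$.

The Hamiltonian is reflection invariant. Applying the same argument to the reflection of $Q$ gives $q_s=\beta't_s$ for all $s<0$, with some constant $\beta'$. Take $0<r<R$ with $t_r\ne0$. Both formulas apply at $s=-r$, so $\beta'=\beta$. ∎

*Proof of Theorem 1.* Set

$$
\kappa_0=\max\{\kappa_1+1,\ 4\kappa_2+2\}.
$$

Lemma 5, applied to $Q$ and $Q^\dagger$, gives $Q_{2,0}=Q_{0,2}=0$. It also gives $Q_{1,0}=Q_{0,1}=0$ unless $H$ is isotropic. In the isotropic case we remove these two blocks by subtracting multiples of the conserved quantities $S^\pm_{\rm tot}$.

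By Lemma 7, subtracting a combination of $H$ and $S^Z_{\rm tot}$ removes $Q_{1,1}$. The remainder is conserved, and all its blocks with $m+n\le2$ vanish. It is zero by Lemma 4. ∎

## 5 Discussion

For the chains (1) satisfying (2), allowing sufficiently short exponential tails produces no new shift-invariant conserved quantity. One finite threshold suffices because the constants in Lemma 3 do not depend on the magnon number. Although the norm of $H_m$ grows with $m$, all contributions from the interior of a configuration cancel in the commutator (7).

We have not optimized $\kappa_0$, and we do not know whether the theorems hold for every $\kappa>0$. The argument of Sec. 3 alone cannot give this in general. In the nearest-neighbor $S=1/2$ XXZ chain with $|J^Z_1|>|J_1|$, the projection onto two-magnon bound states commutes with $H_2$ and has an exponentially decaying kernel. In a non-integrable chain, one would have to show that such a block cannot be extended to all higher sectors. Our theorems therefore do not decide whether the Drude weights of these chains vanish.

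Three cases treated for local quantities in [5] also remain outside our result: unequal $X$ and $Y$ couplings, zigzag chains whose two legs are coupled only by Ising terms, and position-dependent nearest-neighbor couplings. The first has no magnon decomposition. For the second, Lemma 4 still applies, so only the blocks with $m+n\le2$ remain to be determined. For the third, the motion of an isolated magnon is no longer a convolution, and Lemma 3 would need modification.

## Appendix: Conserved quantities without shift invariance

We prove Theorem 2.

*Case (i).* Only the blocks $Q_{m,m}$ can be nonzero. We first show that $Q_{1,1}$ is shift invariant. For $z$ near the unit circle, put

$$
\phi_z(x)=\sum_yQ_{1,1}(x,y)z^y .
$$

Lemma 2 gives $|\phi_z(x)|\le C|z|^x$ for all $x\in\mathbb Z$. Equation (4) gives

$$
\sum_st_s\phi_z(x+s)=\varepsilon(z)\phi_z(x).
$$

Choose a small disc on which the roots $w_j(z)$ of $\varepsilon(w)=\varepsilon(z)$ are simple and holomorphic. Then $\phi_z$ is a combination of those exponentials $w_j(z)^x$ with $|w_j(z)|=|z|$.

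If $|w_j(z)/z|=1$ on an open set, the open mapping theorem makes this ratio a constant $\alpha$. Then $\alpha^r=1$ whenever $J_r\ne0$, so the gcd assumption gives $\alpha=1$. On an open dense subset of the disc, only the root $w=z$ can therefore contribute.

On this subset, $\sum_sQ_{1,1}(x,x+s)z^s$ is independent of $x$. By analyticity, each of its coefficients is independent of $x$.

Let $\tau$ be the shift. The conserved quantity $Q-\tau(Q)$ has no nonzero block with $m+n\le2$, so it vanishes by Lemma 4. Theorem 1 now applies.

*Case (ii).* Average $Q$ over global spin rotations about any fixed axis. The average is conserved and $\kappa_0$-quasi-local. By case (i) in a rotated frame, it belongs to

$$
\mathcal V=\operatorname{span}\{H,S^X_{\rm tot},S^Y_{\rm tot},S^Z_{\rm tot}\}.
$$

For a finite interval $\Lambda$, let $\pi_\Lambda(Q)$ be the following linear map on operators supported in $\Lambda$: apply $\delta_Q$, then take the normalized partial trace outside $\Lambda$. The space of all linear maps on these operators is a finite-dimensional representation of $SO(3)$, and $\pi_\Lambda$ commutes with rotations. In the quotient by $\pi_\Lambda(\mathcal V)$, the image of $Q$ has zero average about every axis.

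A vector with this property is zero. With respect to an invariant inner product, it is orthogonal to every vector fixed by the rotations about some axis. Such fixed vectors span the representation, because every irreducible representation of $SO(3)$ has a vector of weight zero.

Thus $\pi_\Lambda(Q)\in\pi_\Lambda(\mathcal V)$ for every $\Lambda$. For large $\Lambda$, the four generators of $\mathcal V$ have linearly independent images. Their coefficients are then unique and agree for nested intervals. Letting $\Lambda$ increase to $\mathbb Z$ gives $Q\in\mathcal V$. ∎
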